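\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\D}{\Delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\odd}{\chi_{\mathrm{o}}}
\newcommand{\pcf}{\chi_{\mathrm{pcf}}}
\newcommand{\hpcf}{\chi^h_{\mathrm{pcf}}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\title{A tight Brooks-type theorem for proper $h$-conflict-free coloring of graphs with large maximum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A proper coloring of a graph $G$ is {\it $h$-conflict-free} if, for each vertex $v$, at least $\min\{\deg(v),h\}$ colors occur exactly once among the neighbors of $v$. Let $\hpcf(G)$ be the fewest colors in such a coloring. For graphs of maximum degree $\D\ge h+2$, Cho, Choi, Kwon, and Park proved $\hpcf(G)\le (h+1)\D-1$. Chuet, Dai, Ouyang, and Pirot obtained $\hpcf(G)\le h\D+O(h\log\D)$, and conjectured that $h\D+1$ colors suffice when $\D$ is large.

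We prove this conjecture, uniformly in $h$ and for list coloring: there is an absolute constant $\D_0$ such that lists of size $h\D+1$ suffice whenever $\D\ge\D_0$ and $1\le h\le\D-2$. The bound is attained for every $h$, and it fails for $h=\D-1$. The case $h=1$ settles, for large maximum degree, the conjectures of Caro, Petru\v{s}evski, and \v{S}krekovski on proper conflict-free coloring and on odd coloring. We also obtain a tight bound for dynamic coloring.
\end{abstract}

\section{Introduction and main results}

We consider only finite simple graphs. The neighborhood and the degree of a vertex $v$ are written $N(v)$ and $\deg(v)$, and $\D(G)$ is the maximum degree of $G$. We put $[n]=\{1,\dots,n\}$. A {\it $k$-list assignment} $L$ gives each vertex $v$ a set $L(v)$ of $k$ colors, and a (partial) {\it $L$-coloring} gives each colored vertex a color from its own list. A color is {\it unique} on a set $S$ of vertices if exactly one vertex of $S$ has it.

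Greedy coloring shows that $\D(G)+1$ colors are enough to color $G$ properly, and that $\D(G)^2+1$ colors are enough for the square $G^2$, in which vertices at distance at most $2$ are adjacent. Bounds of this kind are named after Brooks~\cite{Brooks}. This paper concerns colorings that lie between these two extremes.

A proper coloring is {\it odd}~\cite{PS} if every nonempty neighborhood contains some color an odd number of times, and it is {\it conflict-free}~\cite{FLRS} if every nonempty neighborhood has a unique color. The corresponding chromatic numbers satisfy $\odd(G)\le\pcf(G)$. Caro, Petru\v{s}evski, and \v{S}krekovski conjectured that the greedy bound for proper coloring also holds for $\odd$~\cite{CPSodd}, and later that it holds for $\pcf$.

\begin{conjecture}[\cite{CPS}]\label{conj:cps}
Every connected graph $G$ with $\D(G)\ge3$ satisfies $\pcf(G)\le\D(G)+1$.
\end{conjecture}

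The case $\D(G)=3$ follows from work of Liu and Yu~\cite{LY}. For large maximum degree $\D$, Cranston and Liu~\cite{CL} showed that $1.656\D$ colors suffice, even from lists. Liu and Reed reduced the number of colors to $\D+O(\D^{2/3}\log\D)$ in~\cite{LR}, and proved the conjecture for regular graphs of large degree in~\cite{LRpeace}. Dai, Ouyang, and Pirot~\cite{DOP} proved $\odd(G)\le\D+O(\log\D)$.

Cho, Choi, Kwon, and Park~\cite{CCKP} introduced a scale of colorings leading from conflict-free coloring to square coloring. A proper coloring is {\it $h$-conflict-free} ({\it $h$-CF}) if $N(v)$ has at least $\min\{\deg(v),h\}$ unique colors for each vertex $v$, and $\hpcf(G)$ is the fewest colors in a proper $h$-CF coloring of $G$. Thus $\pcf^1(G)=\pcf(G)$, while $\hpcf(G)=\chi(G^2)$ for $h\ge\D(G)-1$. The main theorem of~\cite{CCKP} covers the remaining values $1\le h\le\D-2$, and states that $\hpcf(G)\le(h+1)\D-1$. Chuet, Dai, Ouyang, and Pirot~\cite{CDOP} then proved $\hpcf(G)\le h\D+O(h\log\D)$. To our knowledge, the smaller of these two is the best general bound so far. The latter authors also proposed the following.

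\begin{conjecture}[\cite{CDOP}]\label{conj:cdop}
Let $h\ge1$. Every graph $G$ of sufficiently large maximum degree $\D$ satisfies $\hpcf(G)\le h\D+1$.
\end{conjecture}

Cranston~\cite[Section 5.3]{Cranston} suggested the extension of Conjecture~\ref{conj:cdop} to list coloring. Our main result proves this extension, with a degree threshold that does not depend on $h$.

\begin{theorem}\label{thm:main}
There is a constant $\D_0$ such that the following holds for all integers $\D\ge\D_0$ and $1\le h\le\D-2$. If $G$ is a graph with $\D(G)\le\D$ and $L$ is an $(h\D+1)$-list assignment of $G$, then $G$ has a proper $h$-CF $L$-coloring. In particular, $\hpcf(G)\le h\D+1$.
\end{theorem}

\begin{corollary}\label{cor:cps}
If $\D(G)\ge\D_0$, then $\odd(G)\le\pcf(G)\le\D(G)+1$.
\end{corollary}

Known constructions show that the bound in Theorem~\ref{thm:main} is tight; see~\cite{CCKP,DOP,JO}. Take a Steiner system with $h\D+1$ points and blocks of size $h+1$, so that any two points lie in exactly one block. Its incidence graph has maximum degree $\D$. In an $h$-CF coloring the points of a block have distinct colors, so $h\D+1$ colors are needed. Such a system exists for $h=1$ and every $\D$. It exists for each fixed $h$ and all large $\D\equiv0,1\pmod{h+1}$ by Wilson's theorem~\cite{Wilson}, and for $h=\D-2$ whenever $\D-1$ is a prime power, since affine planes are examples.

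The range of $h$ is also best possible, by a graph from~\cite{EFH}. Let $q$ be a power of $2$, and join two distinct points $x,y$ of the projective plane over $\mathbb F_q$ when $x\cdot y=0$. The $q+1$ points with $x\cdot x=0$ form a line; add a new vertex adjacent to all of them. Since any two lines meet, the resulting graph has diameter $2$. It has maximum degree $\D=q+1$ and $q^2+q+2$ vertices, so it needs $h\D+2$ colors when $h=\D-1$.

Some lower bound on $\D$ is necessary in Theorem~\ref{thm:main} as stated. The $5$-cycle, the Petersen graph, and the Hoffman--Singleton graph violate it for $(h,\D)=(1,3)$, $(2,4)$, and $(6,8)$, respectively. The bound may still hold for every connected graph with maximum degree exactly $\D\ge h+2$. Theorem~\ref{thm:main} proves this for all but finitely many pairs $(h,\D)$, but our $\D_0$ is very large and we do not settle the remaining pairs. In particular, Conjecture~\ref{conj:cps} remains open for $4\le\D<\D_0$.

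Theorem~\ref{thm:main} has a consequence for {\it $r$-dynamic colorings}, which are proper colorings with at least $\min\{\deg(v),r\}$ colors on each neighborhood $N(v)$. Every proper $(r-1)$-CF coloring is $r$-dynamic, which gives the following.

\begin{corollary}\label{cor:dyn}
If $\D=\D(G)\ge\D_0$ and $2\le r\le\D-1$, then $G$ has an $r$-dynamic $L$-coloring for every $((r-1)\D+1)$-list assignment $L$.
\end{corollary}

Jendrol' and Onderko~\cite{JO} proved that $(r-1)(\D+1)+2$ colors suffice, and asked whether $(r-1)\D+1$ colors suffice for bipartite graphs. In its range, Corollary~\ref{cor:dyn} answers this for all graphs, and the Steiner systems above show that it is tight.

For bounded $h$, we derive Theorem~\ref{thm:main} from a general result on partial colorings. A {\it collision} is a pair of vertices with the same color.

\begin{theorem}\label{thm:partial}
There is $\eps>0$ such that the following holds for all sufficiently large $k$. Let $H$ be a graph with $\D(H)\le k$, and let $L$ be a $k$-list assignment of $H$. Let $\mathcal S$ be a family of subsets of $V(H)$, each of size at most $k$, such that every vertex lies in at most $k$ of them. Then $H$ has a proper partial $L$-coloring such that, for each $S\in\mathcal S$,
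\begin{enumerate}[(i)]
\item if $|S|\le k^{1/20}$, then $S$ contains at most one collision, and
\item if $|S|>k^{1/20}$, then the number of unique colors on $S$ exceeds the number of uncolored vertices of $S$ by at least $\eps|S|$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and Theorem~\ref{thm:partial} in Section~\ref{sec:partial}. A greedy algorithm lets each neighbor forbid $h+1$ colors, namely its own color and $h$ unique colors in its neighborhood. Our task is to save one color per neighbor on average.

We use several earlier ideas. Coloring vertices of small degree last, while asking only $h-1$ unique colors of the others, comes from~\cite{CDOP}. Making unique colors outnumber uncolored vertices comes from Liu and Reed~\cite{LRpeace}. Subsection~\ref{subsec:mid} uses the counting method of Rosenfeld~\cite{Ros} and Wanless and Wood~\cite{WW}, which was brought to conflict-free coloring in~\cite{CL}. The procedure in Section~\ref{sec:partial} is a variant of the semi-random method~\cite{MR}. Its step of drawing at most one color with prescribed probabilities resembles the online edge coloring algorithms of~\cite{BSVW}.

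We will apply the following two probabilistic tools; see~\cite{MR}. {\it Hoeffding's inequality} says that a sum $Z$ of $m$ independent $\{0,1\}$-variables satisfies $\PP(|Z-\EE Z|\ge t)\le2e^{-2t^2/m}$. The {\it local lemma} says that finitely many events can be avoided simultaneously if each has probability at most $p$, each is mutually independent of all but at most $D\ge1$ of the others, and $4pD\le1$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Fix $h$, $\D$, $G$, and $L$ as in Theorem~\ref{thm:main}, with $\D$ sufficiently large. The proof has three cases according to the size of $h$. All constants implicit in our estimates are absolute.

Let $g\ge0$ be an integer. Under a partial coloring, a set $S$ is {\it $g$-good} if one of the following holds:
\begin{enumerate}
\item[(G1)] $S$ has at least $g$ unique colors,
\item[(G2)] $S$ contains no collision, or
\item[(G3)] $|S|\ge g+2$ and $S$ contains exactly one collision.
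\end{enumerate}
It is {\it strongly $g$-good} if (G1) or (G2) holds. A fully colored $g$-good set is strongly $g$-good and has at least $\min\{|S|,g\}$ unique colors. So we seek a proper $L$-coloring of $G$ under which every neighborhood is $h$-good. Note that a strongly $g$-good set has no collision if at most $g+1$ of its vertices are colored, and has at least $g$ unique colors if at least $g$ of its vertices are colored.

\begin{lemma}\label{lem:greedy}
Let $S$ be a $g$-good set with $m$ colored vertices. There is a set of at most $\min\{g,m\}$ colors such that giving any other color to an uncolored vertex of $S$ keeps $S$ $g$-good, and keeps $S$ strongly $g$-good if it was so before.
\end{lemma}
\begin{proof}
If (G1) holds, take $g$ unique colors. Otherwise, take all colors on $S$. At most $g-1$ of them are unique and at most one is not, and avoiding them creates no new collision.
\end{proof}

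\subsection{The case when $h\ge3\D/8$}\label{subsec:large}

We need two classical theorems to deal with $h=\D-2$.

\begin{theorem}[\cite{Borodin,ERT}]\label{thm:degree}
Let $F$ be a connected graph with lists satisfying $|L'(v)|\ge\deg_F(v)$ for all $v$. If $F$ has no proper $L'$-coloring, then equality holds for all $v$, and every block of $F$ is a complete graph or an odd cycle.
\end{theorem}

\begin{theorem}[\cite{HS,Singleton}]\label{thm:moore}
A graph with diameter $2$ and girth $5$ is regular of degree $2$, $3$, $7$, or $57$.
\end{theorem}

Call a proper partial $L$-coloring of $G$ {\it good} if $N(u)$ is $h$-good for every colored vertex $u$ and strongly $h$-good for every uncolored vertex $u$. Suppose that no good coloring has domain $V(G)$, and let $X$ be a smallest set that is not the domain of a good coloring. Put $a(u)=|N(u)\cap X|$ for $u\in V(G)$.

For $v\in X$, there is a good coloring of $X\setminus\{v\}$, and it does not extend to $v$. Hence Lemma~\ref{lem:greedy} gives
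\begin{equation}\label{eq:core}
\sum_{u\in N(v)}\Big(\mathbf 1_{u\in X}+\min\{h,a(u)-1\}\Big)\ge h\D+1\qquad\text{for all }v\in X.
\end{equation}
Let $P=\{v\in X:\deg(v)\ge h+2\}$ and $R=X\setminus P$, and put $p(v)=|N(v)\cap P|$. For $v\in R$, the sum in~\eqref{eq:core} is at most $(h+1)^2\le h\D+1$, so equality holds throughout. Therefore, if $R\ne\emptyset$, then $\D=h+2$, and each vertex of $R$ has exactly $h+1$ neighbors, all of them in $X$.

\begin{claim}\label{clm:root}
Every component of $G[R]$ has a vertex $v$ with $p(v)>h/2$.
\end{claim}
\begin{proof}
Let $C$ be the vertex set of a component in which $p(v)\le h/2$ for all $v$. Recall that $\D=h+2$, so the lists have size $(h+1)^2$.

\smallskip
\noindent{\bf (Case 1)} Some $u\in P$ has two neighbors in $C$. Take a good coloring of $X\setminus(C\cup\{u\})$. The two neighbors of $u$ in $C$ are uncolored, and each has at most $h/2$ colored neighbors. By Lemma~\ref{lem:greedy}, we can extend the coloring to $u$ by avoiding at most $h+h(h+1)=h\D$ colors. The set $N(u)$ is strongly $h$-good, because $u$ was uncolored.

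Order $C$ so that the last vertex $z$ is adjacent to $u$ and every other vertex has a later neighbor. Color the vertices before $z$ using Lemma~\ref{lem:greedy}. Each has an uncolored neighbor at its turn, so it avoids at most $(h+1)^2-1$ colors. Now $N(u)$ is still strongly $h$-good and has at most $h+1$ colored vertices, so it contains no collision. Thus $N(u)$ will satisfy (G2) or (G3) whatever color $z$ gets. So $z$ needs to avoid only $1+h(h+1)\le h\D$ colors, and we obtain a good coloring of $X$, a contradiction.

\smallskip
\noindent{\bf (Case 2)} Every vertex of $P$ has at most one neighbor in $C$. Take a good coloring of $X\setminus C$. For $x\in C$, the set $N(x)$ has $p(x)\le h/2$ colored vertices, and hence no collision. For $v\in C$, obtain $L'(v)$ from $L(v)$ as follows. For each $u\in N(v)\cap P$, delete the color of $u$ and the colors given by Lemma~\ref{lem:greedy} for $N(u)$. For each $x\in N(v)\cap C$, delete all colors on $N(x)$.

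Let $F$ be the square of $G[C]$. A proper $L'$-coloring of $F$ would complete a good coloring of $X$, so there is none. On the other hand,
\[
|L'(v)|\ge(h+1)^2-(h+1)p(v)-\sum_{x\in N(v)\cap C}p(x)=\sum_{x\in N(v)\cap C}\deg_{G[C]}(x)\ge\deg_F(v),
\]
and the last inequality is strict if $v$ lies on a $3$-cycle or a $4$-cycle of $G[C]$. The graph $G[C]$ is connected with minimum degree at least $h/2+1>57$, so $F$ is $2$-connected and is not a cycle. By Theorem~\ref{thm:degree}, $F$ is complete and $G[C]$ has no cycle of length $3$ or $4$. Then $G[C]$ has diameter $2$ and girth $5$, contrary to Theorem~\ref{thm:moore}.
\end{proof}

Let $Q=\{v\in P:p(v)\le h/2\}$. Order $X$ by listing $Q$, then $P\setminus Q$, and then $R$. By Claim~\ref{clm:root}, we can order $R$ so that each $v\in R$ has a later neighbor or satisfies $p(v)>h/2$. We will color $X$ in this order, starting from the empty coloring.

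A vertex $v$ has {\it position $i$ at $u$} if it is the $i$th vertex of $N(u)\cap X$. Each position at $u$ will have one of three types, which prescribes the colors that the vertex in this position avoids on behalf of $N(u)$.
\begin{itemize}
\item In an {\it ordinary} position, it avoids the colors given by Lemma~\ref{lem:greedy} with $g=h$.
\item In a {\it raising} position, it avoids $h+1$ unique colors of $N(u)$ if there are that many, and otherwise it avoids all colors on $N(u)$.
\item In a {\it free} position, it avoids nothing.
\end{itemize}
Let $s=\lceil\sqrt\D\rceil$. Each $u\in P$ independently chooses one of the following rules, each with probability $1/3$.
\begin{enumerate}
\item[(R1)] For every odd $i$ with $h+1\le i<a(u)$, position $i$ is raising and position $i+1$ is free.
\item[(R2)] The same, for every even $i$.
\item[(R3)] For a uniformly random $j\in\{h+2-s,\dots,h+1\}$, position $j$ is free if it exists.
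\end{enumerate}
All other positions are ordinary, including all positions at vertices outside $P$.

Under (R1) or (R2), the set $N(u)$ has at least $h$ unique colors once position $h$ is colored. It has at least $h+1$ after a raising position, and so at least $h$ after the free position that follows. Under (R3), the set $N(u)$ has no collision before position $j$ and at most one just after it. Since $\deg(u)\ge h+2$, it is then $h$-good, and it stays so. For $u\notin P$, the set $N(u)$ is always strongly $h$-good. Thus any proper $L$-coloring of $X$ that obeys the rules is good.

A vertex in a raising position avoids at most $\max\{h+1,\,h+(\D-h)/2\}\le11h/6$ colors, since $\D\le8h/3$. If $v$ has position $i$ at $u$, then $v$ therefore avoids at most
\[
\kappa(u,v)=\begin{cases}
\min\{i-1,h\}&\text{if the position is ordinary,}\\
\min\{i-1,11h/6\}&\text{if it is raising,}\\
0&\text{if it is free}
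\end{cases}
\]
colors on behalf of $N(u)$. Define the {\it cost} of $v\in X$ to be $\sum_{u\in N(v)}\kappa(u,v)$ plus the number of neighbors of $v$ in $X$ that precede $v$. The next claim shows that $X$ has a good coloring, which is a contradiction and finishes this case.

\begin{claim}
The rules can be chosen so that every vertex of $X$ has cost at most $h\D$.
\end{claim}
\begin{proof}
If $v\in R$ has a later neighbor, then all its positions are at most $h+2$ and none is raising with index $h+2$, because $\D=h+2$. So its cost is at most $(h+1)^2-1=h\D$.

Let $v\in Q$. We show that each neighbor $u$ contributes at most $h$ to its cost. If $u\in X$ precedes $v$, then $u\in Q$, so the position of $v$ at $u$ is at most $p(u)\le h/2$, as required. Otherwise, $u$ contributes more than $h$ only if $u\in P$ and $v$ is in a raising position $i\ge h+2$. In that case $\D\ge h+3$, so $R=\emptyset$, and $u$ has at least $h+2$ neighbors in $Q$. In the sum~\eqref{eq:core} for $u$, each of these neighbors contributes at most $h/2$ instead of $h+1$. So the sum is at most $(h+1)\D-(h+2)h/2<h\D$, a contradiction.

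Every other vertex $v\in X$ has $p(v)>h/2$. For $u\in N(v)$, let
\[
\xi_u=\EE\exp\left(\frac{\kappa(u,v)-h}{10h}\right).
\]
If $u\notin P$, then $\xi_u\le1$. Suppose that $u\in P$ and that $v$ has position $i$ at $u$.
\begin{itemize}
\item If $i\le h+1-s$, then $\kappa(u,v)\le h-s$, so $\xi_u\le e^{-s/(10h)}$.
\item If $h+2-s\le i\le h+1$, then $\kappa(u,v)\le h$, and the position is free with probability $1/(3s)$. So $\xi_u\le1-(1-e^{-1/10})/(3s)$.
\item If $i\ge h+2$, then the position is free under one of (R1) and (R2), and ordinary under (R3). So $\xi_u\le(e^{-1/10}+e^{1/12}+1)/3<0.998$.
\end{itemize}
In all three cases, $\xi_u\le\exp(-1/(40\sqrt\D))$. If the cost of $v$ exceeds $h\D$, then $\sum_{u\in N(v)}(\kappa(u,v)-h)\ge-\D$. By independence and Markov's inequality, this has probability at most
\[
e^{\D/(10h)}\prod_{u\in N(v)}\xi_u\le\exp\left(\frac4{15}-\frac{h}{80\sqrt\D}\right)=e^{-\Omega(\sqrt\D)}.
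\]
This event depends only on the rules chosen in $N(v)$, so it is mutually independent of all but at most $\D^2$ of the others. The local lemma completes the proof.
\end{proof}

\subsection{The case when $10^4\le h<3\D/8$}\label{subsec:mid}

We start with a lemma that also serves the next subsection. Under a partial coloring, a set is {\it safe} if its number of unique colors is at least $h$ plus its number of uncolored vertices. Coloring one more vertex destroys at most one unique color, so a safe set stays safe under every extension.

Consider a partition $V(G)=A\cup B\cup W$, and put $X=A\cup B$ and $S_u=N(u)\cap X$ for $u\in V(G)$. Order $V(G)$ so that $X$ precedes $W$. Suppose that each $u\in A$ is assigned a neighbor $f(u)\in W$, and let $m(u)$ be the number of neighbors of $u$ that precede $f(u)$.

\begin{lemma}\label{lem:complete}
Suppose that
\begin{equation}\label{eq:load}
(h+1)\deg(w)+\sum_{u\in f^{-1}(w)}m(u)\le h\D\qquad\text{for all }w\in W.
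\end{equation}
Suppose also that $G[X]$ has a proper partial $L$-coloring under which $S_u$ is $(h-1)$-good for $u\in A$, safe for $u\in B$, and $h$-good for $u\in W$. Then $G$ has a proper $h$-CF $L$-coloring.
\end{lemma}
\begin{proof}
Color the remaining vertices of $X$ one at a time, maintaining these properties by Lemma~\ref{lem:greedy}. A neighbor in $A$ forbids its own color and at most $h-1$ others. A neighbor in $B$ forbids only its own color. A neighbor in $W$ is uncolored and forbids at most $h$ colors. So at most $h\D$ colors are forbidden at each step.

Now every $S_u$ is fully colored. Hence $N(u)$ is strongly $(h-1)$-good for $u\in A$, and strongly $h$-good for all other $u$. Color $W$ in order, keeping the coloring proper and maintaining these properties by Lemma~\ref{lem:greedy}. In addition, let each $w\in W$ avoid all colors on $N(u)$ for every $u\in f^{-1}(w)$. This makes $N(u)$ strongly $h$-good, and we keep it so from then on. By~\eqref{eq:load}, a color is always available. In the end, every neighborhood is $h$-good.
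\end{proof}

For the present case, let $W$ be the set of vertices of degree at most $0.99\D$, and let $X=V(G)\setminus W$. Let $A$ consist of the vertices of $X$ with at least $0.01\D$ neighbors in $W$, and let $B=X\setminus A$. Then $|S_u|\ge0.98\D$ for $u\in B$.

Counting edges shows that every $A'\subseteq A$ has at least $|A'|/99$ neighbors in $W$. By Hall's theorem, we can choose $f$ with $|f^{-1}(w)|\le99$ for all $w$. Since $h\ge10^4$, we have $0.99(h+1)\D+99\D\le h\D$, so~\eqref{eq:load} holds. It remains to find the partial coloring required by Lemma~\ref{lem:complete}.

Call a vertex $u$ {\it rigid} if $|S_u|\le h+1$, and {\it loose} otherwise. All vertices of $B$ are loose. Let $H$ be obtained from $G[X]$ by making $S_u$ a clique for each rigid $u$. If $v\in X$ has $r(v)$ rigid neighbors in $G$, then $\deg_H(v)\le\D+h\,r(v)$.

There is a set $Y\subseteq X$ such that
\begin{enumerate}
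\item[(Y1)] $|S_u\cap Y|\ge0.698|S_u|$ for all $u\in B$, and
\item[(Y2)] $|N_H(v)\cap Y|\le0.7\deg_H(v)+0.005h\D$ for all $v\in X$.
\end{enumerate}
Indeed, put each vertex of $X$ in $Y$ independently with probability $0.7$. Each requirement fails with probability $e^{-\Omega(\D)}$ by Hoeffding's inequality, and shares variables with $O(\D^4)$ others. So the local lemma applies.

The {\it excess} of a set is its number of colored vertices minus the number of colors on it. A set with $m$ colored vertices and excess at most $t$ has at least $m-2t$ unique colors. For a loose vertex $u$, let $m_u=|S_u\cap Y|$ and
\[
t_u=\begin{cases}\lfloor\D/200\rfloor&\text{if }u\in B,\\ \max\{1,\lfloor(m_u-h)/2\rfloor\}&\text{otherwise.}\end{cases}
\]
For $Z\subseteq Y$, let $\mathcal A(Z)$ be the set of proper $L$-colorings of $H[Z]$ under which $S_u$ has excess at most $t_u$ for every loose $u$. These conditions are preserved when vertices are uncolored.

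Any coloring in $\mathcal A(Y)$ satisfies the hypothesis of Lemma~\ref{lem:complete}. If $u$ is rigid, then $S_u$ has no collision. If $u\notin B$ is loose, then $S_u$ has at most one collision or at least $h$ unique colors. In both cases $S_u$ is $h$-good, and hence also $(h-1)$-good. If $u\in B$, then by (Y1) the unique colors on $S_u$ outnumber its uncolored vertices by at least $0.396\cdot0.98\D-0.01\D>3\D/8$, so $S_u$ is safe. As $|\mathcal A(\emptyset)|=1$, the following claim finishes this case.

\begin{claim}
Let $\beta=0.29h\D$. If $v\in Z\subseteq Y$, then $|\mathcal A(Z)|\ge\beta\,|\mathcal A(Z\setminus\{v\})|$.
\end{claim}
\begin{proof}
We use induction on $|Z|$. Let $K=|\mathcal A(Z\setminus\{v\})|$. There are $(h\D+1)K$ extensions of these colorings to $v$, and at most $|N_H(v)\cap Y|\,K$ of them are not proper on $H$.

Fix a loose neighbor $u$ of $v$, and write $m=m_u$ and $t=t_u$. We count the extensions in which $S_u$ has excess $t+1$. Order $S_u\cap Z$ with $v$ last. In such an extension, the set $D$ of vertices of $S_u\cap Z$ that repeat the color of an earlier one has size $t+1$ and contains $v$. Pair each vertex of $D$ with the first vertex of $S_u\cap Z$ of the same color. The extension is determined by these pairs and its restriction to $Z\setminus D$. There are at most $m$ choices for the pair containing $v$, and at most $(m^2/2)^t/t!$ choices for the set of the other $t$ pairs. The pairs determine $D$, and $|\mathcal A(Z\setminus D)|\le\beta^{-t}K$ by induction. So there are at most $\omega K$ such extensions, where
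\[
\omega=\frac{m\,y^t}{t!}\qquad\text{and}\qquad y=\frac{m^2}{2\beta}.
\]

We show that $\omega\le0.7h$. If $m\le1.02h$, then $y\le\frac{1.02^2}{0.58}\cdot\frac38<0.68$, so $\omega\le my\le0.7h$. If $m>1.02h$, then the definition of $t_u$ gives $t\ge m/400$. Hence $ey/t\le200e\D/\beta<1/2$, and $\omega\le m(ey/t)^t\le400t\,2^{-t}\le200$.

By (Y2), the number of extensions that are not in $\mathcal A(Z)$ is at most
\[
\Big(0.7\big(\D+h\,r(v)\big)+0.005h\D+0.7h\big(\D-r(v)\big)\Big)K\le0.71h\D K,
\]
and the claim follows.
\end{proof}

\subsection{The case when $h<10^4$}\label{subsec:small}

Let $k=h\D+1$ and $d=k^{1/20}$. We apply Lemma~\ref{lem:complete} with a different partition. Let $W$ be the set of vertices of degree at most $\sqrt\D$, and let $X=V(G)\setminus W$. Let $A=\{u\in X:|S_u|\le d\}$ and $B=X\setminus A$. Each $u\in A$ has a neighbor in $W$, since $d<\sqrt\D$. Let $f(u)$ be the first such neighbor, so that $m(u)\le d$. Then~\eqref{eq:load} holds, because $(h+1+d)\sqrt\D\le h\D$.

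Put $g_u=h-1$ for $u\in A$, and $g_u=h$ for $u\in W$. Let $H$ be obtained from $G[X]$ by making $S_u$ a clique for each $u\in A\cup W$ with $|S_u|\le g_u+1$. Each $G$-neighbor of a vertex $v\in X$ accounts for at most $h$ edges of $H$ at $v$, so $\D(H)\le h\D<k$.

Apply Theorem~\ref{thm:partial} to $H$ and the family of all sets $S_u$. Every $S_u$ with $|S_u|>d$ is safe, since $\eps d\ge h$. This covers all $u\in B$, and safe sets are $h$-good. Now let $|S_u|\le d$. If $|S_u|\le g_u+1$, then $S_u$ is a clique of $H$ and has no collision. Otherwise, $|S_u|\ge g_u+2$ and $S_u$ has at most one collision. Either way $S_u$ is $g_u$-good. Lemma~\ref{lem:complete} now completes the proof of Theorem~\ref{thm:main}. \qed

\section{Proof of Theorem~\ref{thm:partial}}\label{sec:partial}

We first study a random independent-like set that models a single color class. We then run one copy of it for each color, coupled so that most vertices receive exactly one color.

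Fix $\eps\le e^{-11000}$ such that $1/\eps$ is an even integer, and let $T=\eps^{-3}$. In this section, $k$ is large in terms of $\eps$, and implicit constants may depend on $\eps$. Let $d=k^{1/20}$. A member of $\mathcal S$ is {\it small} if it has at most $d$ vertices, and {\it large} otherwise.

Let $n=\lceil k/T+k^{2/3}\rceil$. There is a partition $V(H)=V_1\cup\dots\cup V_T$ such that every vertex has at most $n$ neighbors in each part, and
\begin{equation}\label{eq:split}
\Big||S\cap V_i|-|S|/T\Big|\le|S|^{2/3}\qquad\text{for all large $S$ and all $i\in[T]$.}
\end{equation}
Indeed, in a uniformly random partition each requirement fails with probability at most $2\exp(-2d^{1/3})$ and shares variables with $O(k^2)$ others, so the local lemma applies. Attach new leaves with empty lists to $H$, and place them in the parts so that each original vertex has exactly $n$ neighbors in each $V_i$. We keep the names $H$ and $V_i$.

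Let $b_i=1-(1-\eps)(i-1)/T$ for $i\in[T+1]$, so that $b_1=1$ and $b_{T+1}=\eps$. For $i\in[T]$, define $q_i$ by
\[
(1-q_i)^n=b_{i+1}/b_i.
\]
As $k\to\infty$, the quantity $kq_ib_i$ tends to $Tb_i\ln(b_i/b_{i+1})$. This limit lies between $1-\eps$ and $(1-\eps)b_i/b_{i+1}\le(1-\eps)(1+\eps^2)$. Hence
\begin{equation}\label{eq:q}
|kq_ib_i-(1-\eps)|\le\eps^2\qquad\text{and}\qquad\frac1{2k}\le q_ib_i\le q_i\le\frac1{\eps k}.
\end{equation}

Let $M$ be a random set containing each vertex of $V_i$ independently with probability $q_i$. Let $I(M)$ be the set of vertices of $M$ that have no neighbor in $M$ in an earlier part. An original vertex of $V_i$ has no such neighbor with probability $\prod_{j<i}(1-q_j)^n=b_i$.

\begin{claim}\label{clm:one}
If $S$ is large, then $\PP(|I(M)\cap S|=1)\ge10\eps|S|/k$.
\end{claim}
\begin{proof}
We use the identity $\prod_{i\in[T]}(1-q_i)^n=\eps$.

\smallskip
\noindent{\bf (Case 1)} $|S|\le k/2$. By~\eqref{eq:split}, $S$ has at most $2n/3$ vertices in each part. For $v\in S\cap V_i$, the probability that $M\cap S=\{v\}$ and $v\in I(M)$ is therefore at least $q_ib_i\eps^{2/3}\ge10\eps/k$. These events are disjoint, and we sum over $v$.

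\smallskip
\noindent{\bf (Case 2)} $|S|>k/2$. By~\eqref{eq:split}, $S$ has between $0.4n$ and $n$ vertices in each part. For $v\in S\cap V_i$ and $w\in S\cap V_j$ with $i\le T/2<j$, let $E_{v,w}$ be the event that $M\cap S=\{v,w\}$ and $v\in I(M)$. Then
\[
\PP(E_{v,w})\ge\eps q_iq_jb_i\ge\frac{\eps q_j}{2k}.
\]
These events are disjoint. If $E_{v,w}$ occurs and $w\notin I(M)$, then $|I(M)\cap S|=1$.

Fix $w\in S\cap V_j$ with $j>T/2$. Let $N_w$ be the set of neighbors of $w$ in $V_{T/4+1}\cup\dots\cup V_{T/2}$, so $|N_w|=nT/4\ge k/4$. We show that
\begin{equation}\label{eq:w}
\sum_v\PP\big(E_{v,w}\text{ and }w\notin I(M)\big)\ge\frac{\eps q_j}{340}.
\end{equation}
If $v\in N_w\cap S$, then $E_{v,w}$ implies $w\notin I(M)$. So if $|N_w\cap S|\ge k/8$, the sum is at least $\eps q_j/16$. Otherwise $|N_w\setminus S|\ge k/8$, and $M$ meets $N_w\setminus S$ with probability at least $1-e^{-1/16}>1/17$. This event forces $w\notin I(M)$, and it is independent of $E_{v,w}$ whenever $v\in V_1\cup\dots\cup V_{T/4}$. At least $k/10$ vertices $v\in S$ lie in these parts, so the sum is at least $\frac k{10}\cdot\frac{\eps q_j}{2k}\cdot\frac1{17}$. This proves~\eqref{eq:w}.

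Finally, $\sum_{j>T/2}nq_j$ tends to $\ln(b_{T/2+1}/\eps)\ge\ln(1/(2\eps))$ as $k\to\infty$. Summing~\eqref{eq:w} over $w$ gives
\[
\PP(|I(M)\cap S|=1)\ge\frac\eps{340}\cdot0.4\sum_{j>T/2}nq_j\ge\frac{\eps}{1020}\ln\frac1{2\eps}\ge10\eps.\qedhere
\]
\end{proof}

We now describe the random procedure. Let $\mathcal C$ be the union of all lists. Process the vertices one at a time in a fixed order, starting with $V_1$, then $V_2$, and so on. Each vertex {\it marks} a random subset of $\mathcal C$. For $v\in V_i$, let $U(v)$ be the set of colors in $L(v)$ that are not marked by any neighbor of $v$ in an earlier part.
\begin{itemize}
\item If $q_i|U(v)|\le1$, then $v$ marks at most one color of $U(v)$, each color being chosen with probability $q_i$. If it marks one, then this is its {\it tentative color} $\psi(v)$. It also marks each color of $\mathcal C\setminus U(v)$ independently with probability $q_i$.
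\item If $q_i|U(v)|>1$, then $v$ marks each color of $\mathcal C$ independently with probability $q_i$, and has no tentative color.
\end{itemize}
Let $M_c$ be the set of vertices that mark $c$. Whatever happened before, $v$ marks $c$ with probability exactly $q_i$. Thus each $M_c$ has the same distribution as $M$. The sets $M_c$ are not independent, but sums over the colors are still concentrated.

\begin{claim}\label{clm:conc}
For each $c\in\mathcal C$, let $F_c\in\{0,1\}$ be a function of $M_c$. Let $F=\sum_cF_c$ and $\mu=\EE F$. Then $\PP(|F-\mu|\ge\delta\mu)\le2e^{-\delta^2\mu/8}$ for $0<\delta\le1$.
\end{claim}
\begin{proof}
Let $\theta=\pm\delta/2$. Let $Z_c^j$ be the conditional expectation of $e^{\theta F_c}$ given which of the first $j$ vertices belong to $M_c$. We show that $\prod_c(Z_c^j)^{1/2}$ is a supermartingale for the whole procedure.

Condition on all choices of the first $j$ vertices. Let the next vertex $v$ lie in $V_i$, and write $q=q_i$. There are numbers $y_c>0$ and $0<z_c\le e$ such that $Z_c^{j+1}=y_cz_c$ if $v$ marks $c$, and $Z_c^{j+1}=y_c$ otherwise. Then $Z_c^j=y_c(1+q(z_c-1))$. In both cases of the procedure, the inequality $1+x\le e^x$ gives
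\[
\EE\prod_{c\text{ marked by }v}\sqrt{z_c}\le\exp\Big(\sum_cq(\sqrt{z_c}-1)\Big).
\]
For $0<z\le e$ we have $q(\sqrt z+1)^2\le1$, and therefore
\[
2q(\sqrt z-1)=q(z-1)-q(\sqrt z-1)^2\le q(z-1)-q^2(z-1)^2\le\ln(1+q(z-1)).
\]
Together, these show that the conditional expectation of $\prod_c(Z_c^{j+1})^{1/2}$ is at most $\prod_c(Z_c^j)^{1/2}$, as desired. Consequently,
\[
\EE e^{\theta F/2}\le\prod_c\big(\EE e^{\theta F_c}\big)^{1/2}\le e^{\mu(e^\theta-1)/2}\le e^{\mu(\theta+\theta^2)/2}.
\]
Markov's inequality, applied for each sign of $\theta$, proves the claim.
\end{proof}

Next we discard some tentative colors. A pair of vertices is {\it heavy} if it lies in at least $k^{1/2}$ small sets, and {\it light} otherwise. Each vertex belongs to at most $dk^{1/2}$ heavy pairs. A small set containing $v$ is {\it active at $v$} if it contains a light pair of vertices that both precede $v$ and have the same tentative color. Let $D(v)$ be the set of tentative colors of those vertices $w$ preceding $v$ for which
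\begin{itemize}
\item $w$ is a neighbor of $v$ in the same part, or
\item $\{v,w\}$ is heavy, or
\item $w$ lies in a small set that is active at $v$.
\end{itemize}
Set $\vp(v)=\psi(v)$ if $\psi(v)$ is defined and is not in $D(v)$, and leave $v$ uncolored otherwise.

The definitions of $U(v)$ and $D(v)$ make $\vp$ a proper partial $L$-coloring of $H$, and every collision of $\vp$ is a light pair. Consider a small set $S$ as its vertices are processed. A vertex that creates the first collision in $S$ creates only one. After that, $S$ is active at each of its later vertices, so no further collision arises. Hence $\vp$ always satisfies (i).

To obtain (ii), call an original vertex $v\in V_i$ {\it typical} if
\begin{enumerate}
\item[(T1)] $1-2\eps\le q_i|U(v)|\le1$, and
\item[(T2)] at most $k^{0.9}$ small sets are active at $v$.
\end{enumerate}
Whether $v$ is typical is decided before $v$ is processed.

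\begin{claim}\label{clm:typical}
Each original vertex is typical with probability $1-e^{-\Omega(k^{0.2})}$.
\end{claim}
\begin{proof}
Let $v\in V_i$. For $c\in L(v)$, the event $c\in U(v)$ depends only on $M_c$ and has probability $b_i\ge\eps$. By~\eqref{eq:q} and Claim~\ref{clm:conc} with $\delta=\eps/2$, condition (T1) fails with probability $e^{-\Omega(k)}$.

Let $J$ be the graph whose edges are the pairs lying in a small set that contains $v$, so $|E(J)|\le kd^2$. Call an edge of $J$ monochromatic if its ends have the same tentative color. A light pair lies in fewer than $k^{1/2}$ small sets. So if (T2) fails, then $J$ has at least $k^{0.4}$ monochromatic edges. A connected graph with $r+1$ vertices has at most $r^2$ edges, so $J$ then contains a forest of $j=\lceil k^{0.2}\rceil$ monochromatic edges.

Fix a forest with $j$ edges. For its edges to be monochromatic, $j$ specified vertices must each repeat the tentative color of the first vertex of their tree. By~\eqref{eq:q}, each does so with probability at most $1/(\eps k)$, conditionally on all earlier choices. Thus (T2) fails with probability at most
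\[
\binom{|E(J)|}{j}(\eps k)^{-j}\le\left(\frac{ed^2}{\eps j}\right)^j\le2^{-j}.\qedhere
\]
\end{proof}

\begin{claim}\label{clm:large}
Each large set $S$ satisfies (ii) with probability $1-e^{-\Omega(d)}$.
\end{claim}
\begin{proof}
If $v$ is typical, then $|D(v)|\le n+dk^{1/2}+dk^{0.9}\le2k/T$. Conditionally on the earlier choices, a typical vertex is therefore left uncolored with probability at most $2\eps+2/(\eps T)\le3\eps$. So the number of typical uncolored vertices of $S$ is stochastically dominated by a binomial variable with parameters $|S|$ and $3\eps$. By Hoeffding's inequality and Claim~\ref{clm:typical}, with probability $1-e^{-\Omega(d)}$ all vertices of $S$ are typical and at most $4\eps|S|$ of them are uncolored.

Let $I_c=\{v\in I(M_c):c\in L(v)\}$, and let $F$ be the number of colors $c$ with $|I_c\cap S|=1$. By Claim~\ref{clm:one},
\[
\EE F\ge\sum_{v\in S}\sum_{c\in L(v)}\PP\big(I(M_c)\cap S=\{v\}\big)=k\,\PP(|I(M)\cap S|=1)\ge10\eps|S|.
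\]
Claim~\ref{clm:conc} with $\delta=1/10$ gives $F\ge9\eps|S|$ with probability $1-e^{-\Omega(d)}$.

Suppose that all these events occur. A typical vertex $v$ belongs to $I_c$ if and only if $\psi(v)=c$. So at least $9\eps|S|$ colors are unique on $S$ under $\psi$. Each remains unique under $\vp$ unless its vertex is uncolored. Hence $S$ has at least $5\eps|S|$ unique colors and at most $4\eps|S|$ uncolored vertices.
\end{proof}

It remains to satisfy (ii) for all large sets at once. Give each vertex $v$ an independent random seed, and let its marks be a function of this seed and $U(v)$. Let $\Gamma$ be obtained from $H$ by making every member of $\mathcal S$ a clique, so $\D(\Gamma)\le2k^2$. By induction on $i$, the marks and the tentative color of a vertex in $V_i$ depend only on seeds within distance $i-1$ of it in $\Gamma$. Hence $\vp(v)$ depends only on seeds within distance $T$ of $v$.

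The event that a given large set violates (ii) is thus mutually independent of all but $k^{O(1)}$ other such events. It has probability $e^{-\Omega(k^{1/20})}$ by Claim~\ref{clm:large}. By the local lemma, some outcome $\vp$ satisfies (ii) for every large set. This proves Theorem~\ref{thm:partial}. \qed

\end{document}
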